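\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathrm T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathsf A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\detp}{\operatorname{det}_{+}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\title{Cut Loci and the Number of Sample Karcher Means\\ on Compact Riemannian Manifolds}
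\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample mean on a manifold is usually computed by local descent, which seeks a Karcher mean, that is, a local minimizer of the sample Fr\'echet function.
We determine how many Karcher means a large sample has and where they lie, for continuous densities on an arbitrary closed Riemannian manifold.
Write the Hessian of the population Fr\'echet function as $A-J$, where $A$ is the expected pointwise Hessian and $J$ is the cut locus correction.
Near a nondegenerate critical point, the expected number of Karcher means tends to $\det A/|\det(A-J)|$ if $A$ is positive definite there, and to zero otherwise.
The critical point need not be a minimum.
The Karcher means form a cluster of diameter $O_p(1/n)$.
Its position is Gaussian at scale $n^{-1/2}$, and its shape converges to an independent random set defined by a Poisson process of hyperplanes.
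This gives an exact criterion for asymptotic uniqueness, which no positive density meets on a manifold that is not simply connected.
On tori, projective spaces and $\mathrm{SO}(3)$, even a nondegenerate \emph{maximum} of the population Fr\'echet function carries sample Karcher means with positive limiting probability.
\end{abstract}

\section{Introduction}

A Fr\'echet mean of a law on a Riemannian manifold is a global minimizer of the expected squared distance \cite{Frechet}, and a Karcher mean is a local minimizer \cite{Karcher}.
A small ball containing all the data contains a single Karcher mean, which is the Fr\'echet mean \cite{Afsari}.
For dispersed data the two notions separate.
The standard algorithm is gradient descent \cite{Pennec,ATV}, which can at best be expected to deliver a Karcher mean of the sample.

The first central limit theorems for intrinsic means kept the data essentially away from the cut locus \cite{BP,KL}.
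Hotz, Le and Wood \cite{HLW} allowed a continuous density there and found that the population Hessian is then
$$
\Lambda=A-J,
$$
with $A$ the expected pointwise Hessian and $J\ge0$ an integral over the cut locus.
Qiu, Yao and Yu \cite{QYY} removed the remaining geometric hypotheses and extended the theorem to Huber means; see also \cite{Pal,Nakabayashi}.
Each of these results follows one minimizer.
How many local minimizers are there, where are they, and do they obey the same limit law?

For smooth losses, the critical points of the sample risk eventually correspond one to one with those of a Morse population risk, index by index \cite{MBM}.
The squared distance is not smooth, since each observation adds a concave ridge along its cut locus.
Deterministic bounds are known in special cases.
On the circle the Karcher means lie among the vertices of a regular $n$-gon \cite{HH}, and on $\mathrm{SO}(3)$ the ridges form $O(n^3)$ cells with at most one Karcher mean in each \cite{HTDL}.
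We know of no earlier description of their law on a general manifold.
The closest result in spirit is the theorem of Reeds \cite{Reeds} that the number of spurious maxima of the Cauchy likelihood is asymptotically Poisson.

Theorem~\ref{thm:intensity} gives the asymptotic intensity of sample Karcher means, uniformly on the manifold and with no uniqueness or nondegeneracy assumption.
When the population Fr\'echet function is Morse, it implies that their expected number tends to
\begin{equation}\label{eq:main}
\sum_{p\ \mathrm{critical},\ A(p)>0}\frac{\det A(p)}{|\det(A(p)-J(p))|}.
\end{equation}
Thus $A$, and not $\Lambda$, decides which critical points contribute.
When the population function is constant and $A>0$, the expected number grows like $n^{d/2}$ in dimension $d$.

Theorem~\ref{thm:cluster} gives the limit law of the whole set of Karcher means near a nondegenerate critical point.
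Magnified by the factor $n$, the ridges become a Poisson process of hyperplanes, and the Karcher means become the local minimizers of a random piecewise quadratic function.
Two consequences matter for computation.
Near the population mean, every Karcher mean satisfies the corrected central limit theorem, although there are several of them with positive limiting probability whenever $J\neq0$.
Globally, Karcher means can be inconsistent: for the density $(1+\frac12\cos\theta)/2\pi$ on the circle, one of them lies near the antipode of the mean with probability about $0.75$.

The proof starts from a Kac--Rice formula.
The use of such formulas for minimum contrast estimators goes back to Skovgaard \cite{Skovgaard} and Jensen and Wood \cite{JW}.
We take from \cite{QYY} the regularity of the population function and the bound on the volume swept out by cut loci.
The new work is the analysis at scale $1/n$ around a Karcher mean, where conjugate points make the pointwise Hessians unbounded.

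\section{Main Results}
\subsection{Setup and notation}

Let $\M$ be a closed connected smooth Riemannian manifold of dimension $d\ge1$ and diameter $D$.
We write $C_x$ for the cut locus of $x$, $I_x\subset\T_x\M$ for the open injectivity domain, and $j_x(v)$ for the Jacobian of $\Exp_x$ at $v\in I_x$.
Throughout, $X_1,X_2,\ldots$ are independent with law $\mu=\psi\vol$, where $\psi$ is continuous.
Put
$$
\ell_y(x)=\tfrac12\dist(x,y)^2,\qquad
F=\int\ell_y\dd\mu(y),\qquad
F_n=\frac1n\sum_{i=1}^n\ell_{X_i},
$$
and let $\K_n$ be the set of local minimizers of $F_n$.
For $y\notin C_x$ let $\sA(x,y)=\Hess\ell_y(x)$, viewed as a self-adjoint operator, and set
$$
A(x)=\int\sA(x,y)\dd\mu(y),\qquad \Sigma(x)=\operatorname{Cov}(\Log_xX_1).
$$
The density of $N(0,\Sigma)$ is denoted by $\gamma_\Sigma$.
We let $\detp S=\det S$ if $S$ is positive definite and $\detp S=0$ otherwise.
This is a continuous function of the self-adjoint operator $S$.
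The constants $c,C>0$ may change from line to line and never depend on $n$.

The regular cut locus $H_x$ consists of the points $y$ joined to $x$ by exactly two minimizing geodesics, along neither of which $y$ is conjugate to $x$.
Put $Q_x=C_x\setminus H_x$.
For $y\in H_x$, parametrize the two geodesics on $[0,1]$, with initial velocities $v_1,v_2$ and terminal velocities $w_1,w_2$.
Define a symmetric measure $\nu_x$ on $\T_x\M$ and an operator $J(x)$ by
\begin{equation}\label{eq:nu}
\begin{aligned}
\int\phi\dd\nu_x&=\int_{H_x}\bigl[\phi(v_1-v_2)+\phi(v_2-v_1)\bigr]\frac{\psi(y)}{\|w_1-w_2\|}\dd\mathcal H^{d-1}(y),\\
J(x)&=\frac12\int a\otimes a\dd\nu_x(a).
\end{aligned}
\end{equation}
This is the operator $J_{\mu,1}(x)$ of \cite{QYY}.
We use four known facts.

\medskip\noindent
\textbf{(K1)} There are $C_0>0$ and $0<r_1<\operatorname{inj}(\M)$ such that, for all $x,y$, the function $w\mapsto\ell_y(\Exp_xw)$ is $C_0$-semiconcave on $\{\|w\|<r_1\}$.
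That is, it becomes concave on subtracting $C_0\|w\|^2/2$.
In particular $\sA\le C_0\Id$.
If $y\in C_x$, then \cite[Proposition~2.5]{CMS} gives
$$
\liminf_{w\to0}\|w\|^{-2}\bigl[\ell_y(\Exp_xw)+\ell_y(\Exp_x(-w))-2\ell_y(x)\bigr]=-\infty .
$$

\noindent
\textbf{(K2)} For $\beta\in C(\M)$, the function $F_\beta=\int\beta(y)\ell_y\dd\mu(y)$ is of class $C^2$, and $\Hess F_\beta=A_\beta-J_\beta$.
Here $A_\beta,J_\beta$ are defined like $A,J$ with $\beta\psi$ in place of $\psi$.
Both integrals converge absolutely and are continuous in $x$ \cite[Proposition~1]{QYY}.
We write $\Lambda=\Hess F=A-J$.

\medskip\noindent
\textbf{(K3)} The set $\mathcal A_\delta(x)=\bigcup_{x'\in B_\delta(x)}C_{x'}$ has volume at most $C\delta$, uniformly in $x$.
Moreover $\int\|a\|\dd\nu_x(a)<\infty$ \cite[Theorem~3]{QYY}.

\medskip\noindent
\textbf{(K4)} The set $Q_x$ is compact and $\mathcal H^{d-1}(Q_x)=0$.
Near a pair $(x,y_0)$ with $y_0\in H_x$, the loss is the minimum of the smooth energies $\varphi_1,\varphi_2$ of two geodesic branches.
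The cut pairs there are all regular and form the set $\{\varphi_1=\varphi_2\}$ \cite[Lemma~10]{QYY}, \cite[Theorem~2.7]{MMU}.

\subsection{The intensity of sample Karcher means}

\begin{theorem}\label{thm:intensity}
For $n\ge2$ the set $\K_n$ is almost surely finite, and there is a bounded function $\rho_n$ such that $\E|\K_n\cap E|=\int_E\rho_n\dd\vol$ for every Borel set $E\subset\M$.
There is $c>0$ such that
\begin{equation}\label{eq:intensity}
\rho_n(x)=n^{d/2}\Bigl[\detp A(x)\,\gamma_{\Sigma(x)}\bigl(\sqrt n\grad F(x)\bigr)
+\varepsilon_n(x)\,e^{-cn\|\grad F(x)\|^2}\Bigr],
\end{equation}
where $\sup_\M|\varepsilon_n|\to0$.
\end{theorem}

For a nondegenerate critical point $p$ of $F$, fix a neighborhood $U_p$ whose closure contains no other critical point, and put
$$
\K_n(p)=\K_n\cap U_p,\qquad
\Theta(p)=\frac{\detp A(p)}{|\det\Lambda(p)|}.
$$

\begin{corollary}\label{cor:count}
\textup{(i)} At a nondegenerate critical point $p$ we have $\E|\K_n(p)|\to\Theta(p)$.
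If $F$ is a Morse function, then $\E|\K_n|$ tends to the sum \eqref{eq:main}.

\textup{(ii)} If $F$ has a degenerate critical point at which $A>0$, then $\E|\K_n|\to\infty$.

\textup{(iii)} If $F$ is constant, then
$$
n^{-d/2}\,\E|\K_n|\longrightarrow(2\pi)^{-d/2}\int_\M\frac{\detp A}{\sqrt{\det\Sigma}}\dd\vol .
$$
\end{corollary}

Both statements are proved in Section~\ref{sec:intensity}.

\subsection{The limit law near a critical point}

Let $p$ be a nondegenerate critical point with $A(p)>0$.
Let $\{(a_i,t_i)\}$ be a Poisson process on $\T_p\M\times(0,\infty)$ with intensity $\nu_p(\mathrm da)\,\mathrm dt$, and define
\begin{equation}\label{eq:f}
f_p(u)=\frac12\langle A(p)u,u\rangle-\sum_i\bigl(\langle a_i,u\rangle-t_i\bigr)_+,\qquad u\in\T_p\M .
\end{equation}
By (K3), almost surely each ball meets only finitely many of the hyperplanes $\{\langle a_i,u\rangle=t_i\}$.
Let $K_p$ be the set of local minimizers of $f_p$.
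It consists of the points $u$ that lie on no hyperplane and satisfy
$$
A(p)u=\sum_{i:\,\langle a_i,u\rangle>t_i}a_i .
$$
Each is a strict local minimizer, and $0\in K_p$.

Tangent spaces at points near $p$ are identified with $\T_p\M$ by parallel transport along minimizing geodesics.
Convergence of finite sets means weak convergence of their counting measures.

\begin{theorem}\label{thm:cluster}
Let $p$ be a nondegenerate critical point of $F$ with $A(p)>0$.
Then $K_p$ is almost surely finite, and the following statements hold.

\textup{(i)} The number $|\K_n(p)|$ converges in distribution to a variable $N_p$ with
\begin{equation}\label{eq:law}
\PP(N_p=k)=\frac{\Theta(p)}{k}\,\PP(|K_p|=k),\qquad k\ge1 .
\end{equation}
In particular $\E N_p=\Theta(p)$ and $\PP(N_p\ge1)>0$.
If $p$ is a local minimizer of $F$, then $\PP(N_p\ge1)=1$.

\textup{(ii)} Given that $\K_n(p)\ne\varnothing$, choose $\widehat x_n$ uniformly from $\K_n(p)$. Then
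$$
\Bigl(\sqrt n\Log_p\widehat x_n,\ n\Log_{\widehat x_n}\K_n(p)\Bigr)\overset{d}{\longrightarrow}(Z,\widehat K),
\qquad Z\sim N\bigl(0,\Lambda(p)^{-1}\Sigma(p)\Lambda(p)^{-1}\bigr).
$$
Here $\widehat K$ is independent of $Z$, and its law is that of $K_p$ reweighted in proportion to $1/|K_p|$.

\textup{(iii)} The diameter of $\K_n(p)$ is $O_p(1/n)$.
Given that $\K_n(p)\neq\varnothing$, every measurable selection $\widetilde x_n\in\K_n(p)$ satisfies $\sqrt n\Log_p\widetilde x_n\overset{d}{\longrightarrow}Z$.
\end{theorem}

The proof occupies Section~\ref{sec:cluster}.

\subsection{Uniqueness and consistency}

\begin{corollary}\label{cor:unique}
\textup{(i)} Let $m$ be a nondegenerate local minimizer of $F$. Then $\PP(|\K_n(m)|=1)\to1$ if and only if $J(m)=0$.
If $\psi>0$ and $\M$ is not simply connected, then $J(m)\ne0$.

\textup{(ii)} Let $F$ be a Morse function. Then $\PP(|\K_n|=1)\to1$ if and only if $A$ is positive definite at exactly one critical point and $J$ vanishes at that point.
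\end{corollary}

\begin{proof}
At $m$ we have $A=\Lambda+J>0$ and $N_m\ge1$.
Hence $N_m=1$ almost surely exactly when $\det(\Lambda+J)=\det\Lambda$.
Since $J\ge0$, this means $J=0$.

Suppose that $\M$ is not simply connected.
The preimage of the contractible set $\M\setminus C_m$ in the universal cover is disconnected.
A closed $\mathcal H^{d-1}$-null set cannot disconnect a manifold, so $\mathcal H^{d-1}(H_m)>0$ by (K4).
Thus $J(m)\neq0$ when $\psi>0$.

For (ii), the stated condition gives $\E|\K_n|\to1$, while $|\K_n|\ge1$.
Conversely, a global minimizer $m$ has $A(m)>0$ and $N_m\ge1$.
Asymptotic uniqueness therefore forces $J(m)=0$ by (i).
By Theorem~\ref{thm:cluster}(i), it also excludes any other critical point with $A>0$.
\end{proof}

\begin{corollary}\label{cor:inconsistent}
Let $\M$ have nonpositive sectional curvature, or let $\M$ be a real projective space with its round metric.
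Then $\E|\K_n|$ is bounded if and only if $F$ is Morse.
For every nondegenerate critical point $p$, whatever its index, $\PP(\K_n(p)\ne\varnothing)$ has a positive limit.
\end{corollary}

\begin{proof}
In nonpositive curvature $\sA\ge\Id$.
On projective space of curvature $1$, the eigenvalues of $\sA$ are $1$ and $r\cot r$ with $r<\pi/2$.
So $A>0$ everywhere, and Corollary~\ref{cor:count} and Theorem~\ref{thm:cluster} apply.
\end{proof}

\begin{remark}
At a nondegenerate mean $m$, the number $\Theta(m)$ is the ratio of the volumes of the concentration ellipsoids of $\Lambda^{-1}\Sigma\Lambda^{-1}$ and $A^{-1}\Sigma A^{-1}$.
The expected number of Karcher means near $m$ thus tends to the factor by which the cut locus enlarges a Wald confidence region.
On spheres with $d\ge2$ and on complex projective spaces, $H_x$ is empty.
There $\Theta$ equals $1$ at local minima and $0$ at other nondegenerate critical points, as for smooth losses.
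\end{remark}

\begin{remark}
Densities with a Morse function $F$ are uniformly dense.
Choose smooth laws $\sigma_1,\ldots,\sigma_k$ whose mean logarithms span every tangent space, and let $F^t$ be the Fr\'echet function of $\mu+\sum t_i\sigma_i$ for $t\in(0,\infty)^k$.
By (K2), the set $\{(x,t):\grad F^t(x)=0\}$ is a $C^1$ manifold of dimension $k$.
Sard's theorem for its projection to $t$ shows that almost every $F^t$ is Morse.
\end{remark}

\begin{remark}
We treat the squared distance only, which is the Huber loss of \cite{QYY} for thresholds at least $D$.
Theorem~\ref{thm:cluster} describes each cluster separately and makes no claim about the joint law of clusters at different critical points.
\end{remark}

\section{Examples}
\subsection{The circle and flat tori}

\begin{example}\label{ex:circle}
Let $\M$ be the unit circle and let $p$ be a critical point with $\lambda=2\pi\psi(p+\pi)\ne1$.
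Let $\lambda_*\in[0,1)$ solve $\lambda_*e^{-\lambda_*}=\lambda e^{-\lambda}$. Then
$$
\PP(N_p=k)=\frac{(1-\lambda_*)^2\lambda_*^{\,k-1}}{|1-\lambda|},\qquad k\ge1 .
$$
\end{example}

\begin{proof}
Here $A=1$, the measure $\nu_p$ has mass $\psi(p+\pi)/2\pi$ at each of $\pm2\pi$, and $J=\lambda$.
The positive points of $K_p$ are the numbers $2\pi k$ with $\Pi(k)=k$, where $\Pi$ is a Poisson counting process of rate $\lambda$.
By the Markov property their number is geometric.
The ratio of this geometric law is $\lambda_*$, by the classical identity
$$
\sum_{k\ge0}e^{-\lambda k}\frac{(\lambda k)^k}{k!}=\frac1{1-\lambda_*}.
$$
The negative points form an independent copy.
Hence $\PP(|K_p|=k)=k(1-\lambda_*)^2\lambda_*^{k-1}$, and \eqref{eq:law} applies.
\end{proof}

Take $\psi(\theta)=(1+s\cos\theta)/2\pi$ with $0<s<1$, the family considered in \cite[Example~1]{QYY}.
Then $F(x)=\mathrm{const}-s\cos x$.
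At the mean $0$ we have $\lambda=1-s$ and $\PP(N_0=k)=s(1-s)^{k-1}$.
At the maximum $\pi$ we have $\lambda=1+s$ and $\PP(N_\pi\ge1)=(1-\lambda_*)/s$, which is about $0.748$ for $s=1/2$.
Each point contributes $1/s$ to the expected count.

For the product of $d$ such laws on the flat torus, $\K_n$ is a product of independent sets.
Thus $\E|\K_n|\to(2/s)^d$, and the Karcher mean near the population mean is unique with limiting probability only $s^d$.

\subsection{A class density on \texorpdfstring{$\mathrm{SO}(3)$}{SO(3)}}

Normalize the metric so that $\dist(I,R)$ is the rotation angle $r$.
Then $\M$ is a projective space of curvature $1/4$ and volume $8\pi^2$.

\begin{example}
Let $\psi(R)=(1+s\tr R)/8\pi^2$.
For $s=0$,
$$
\E|\K_n|\sim\frac{64\pi^2}{(2\pi(\pi^2+6))^{3/2}}\,n^{3/2}.
$$
For $0<s\le1$, the identity is the unique mean and
$$
\E|\K_n(I)|\longrightarrow\Bigl(\frac{4+s}{5s}\Bigr)^3 .
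$$
In this case $\E|\K_n|$ is of order $n$, and all but a bounded part of it comes from any fixed neighborhood of the half-turns, where $F$ is largest.
\end{example}

\begin{proof}
Under Haar measure $r$ has density $(1-\cos r)/\pi$, and $\tr R=1+2\cos r$.
The Haar mean of $r^2\tr R$ is $-5/2$, so Schur orthogonality gives $F(R)=\mathrm{const}-\frac{5s}{12}\tr R$.
Hence $\Lambda(I)=\frac{5s}{6}\Id$.
Since $\tr\sA=1+r\cot(r/2)$, symmetry gives
$$
A(I)=\frac13\Bigl[1+\frac1\pi\int_0^\pi r\sin r\,\bigl(1+s+2s\cos r\bigr)\dd r\Bigr]\Id=\frac{4+s}{6}\Id .
$$
As a check, \eqref{eq:nu} gives $J(I)=\frac23(1-s)\Id=A(I)-\Lambda(I)$.

For $s=0$ we have $A=\frac23\Id$ and $\Sigma=\frac19(\pi^2+6)\Id$ everywhere, and Corollary~\ref{cor:count}(iii) applies.
For $s>0$ we have $\|\grad F\|=\frac{5s}{6}\sin r$, which vanishes to first order on the surface $r=\pi$.
Since $A>0$, integrating \eqref{eq:intensity} near this surface gives a quantity of order $n^{3/2}n^{-1/2}=n$.
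\end{proof}

\section{Proofs of Theorem~\ref{thm:intensity} and Corollary~\ref{cor:count}}
\label{sec:intensity}

The vector $\Log_xX_1$ has density
$$
q_x(v)=\psi(\Exp_xv)\,j_x(v)\,\mathbf 1_{I_x}(v)
$$
and mean $L(x)=-\grad F(x)$.
These densities are uniformly bounded and vanish for $\|v\|>D$.

When $q_x^{*n}(0)>0$, let $\PP_{n,x}$ be the law of the sample conditioned on $\sum_i\Log_xX_i=0$.
Explicitly, $X_i=\Exp_xv_i$, where $v_n=-\sum_{i<n}v_i$ and $(v_1,\ldots,v_{n-1})$ has density $\prod_{i=1}^nq_x(v_i)/q_x^{*n}(0)$.
This law is exchangeable.
For $k<n$, the density of $(X_1,\ldots,X_k)$ with respect to $\mu^{\otimes k}$ is
\begin{equation}\label{eq:marginal}
q_x^{*(n-k)}(-v_1-\cdots-v_k)\big/q_x^{*n}(0).
\end{equation}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:rice}
For $n\ge2$ and every measurable $\Phi\ge0$,
\begin{equation}\label{eq:rice}
\E\sum_{x\in\K_n}\Phi(x,X_1,\ldots,X_n)
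=n^d\int_\M q_x^{*n}(0)\,\E_{n,x}\bigl[\Phi(x,X_1,\ldots,X_n)\detp\Hess F_n(x)\bigr]\dd\vol(x).
\end{equation}
\end{lemma}

\begin{proof}
At a local minimizer $x$, small symmetric second differences of $F_n$ are nonnegative.
Those of each $\ell_{X_i}$ are at most $C_0\|w\|^2$, so each is also at least $-(n-1)C_0\|w\|^2$.
By (K1), no $X_i$ lies in $C_x$, and $F_n$ is smooth near $x$.
(See \cite{LH} for the corresponding fact about arbitrary laws.)

Fix $y_1,\ldots,y_{n-1}$.
Let $W$ be the open set of points $x$ such that $y_i\notin C_x$ for all $i<n$ and
$$
v_n(x):=-\sum_{i<n}\Log_xy_i\in I_x .
$$
Put $Y(x)=\Exp_xv_n(x)$ on $W$.
A point $x$ is a critical point of $\sum_{i\le n}\ell_{y_i}$ lying on no $C_{y_i}$ exactly when $x\in W$ and $Y(x)=y_n$.
Covariant differentiation of $\sum_{i<n}\Log_xy_i+\Log_xY(x)=0$ gives
$$
\mathrm dY_x=(\mathrm d\Exp_x)_{v_n(x)}\sum_{i=1}^n\sA(x,y_i),\qquad y_n=Y(x).
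$$
By Sard's theorem, for almost every $y_n$ all these critical points are nondegenerate.
The local minimizers are then exactly those at which $\sum_i\sA(x,y_i)>0$.

The area formula for $Y$ yields
$$
\int\sum_{x\in\K_n}\Phi\dd\mu(y_n)
=\int_W\Phi\,\detp\Bigl(\sum_{i=1}^n\sA(x,y_i)\Bigr)q_x(v_n(x))\dd\vol(x),
$$
where $y_n=Y(x)$ on the right.
Integrate over $y_1,\ldots,y_{n-1}$, exchange the order of integration, and substitute $y_i=\Exp_xv_i$.
This gives \eqref{eq:rice}.
\end{proof}

\begin{lemma}\label{lem:llt}
\textup{(i)} We have $c\Id\le\Sigma(x)\le D^2\Id$, and
$$
\sup_{x,s}\Bigl|n^{d/2}q_x^{*n}(s)-\gamma_{\Sigma(x)}\Bigl(\frac{s-nL(x)}{\sqrt n}\Bigr)\Bigr|\longrightarrow0 .
$$

\textup{(ii)} For $n\ge2$ we have $q_x^{*n}(0)\le Cn^{-d/2}e^{-cn\|L(x)\|^2}$.

\textup{(iii)} Fix $T>0$. The following hold under $\PP_{n,x}$, uniformly over $x$ with $\sqrt n\|L(x)\|\le T$.
\begin{itemize}
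\item[\textup{(a)}] For large $n$, the law of any $\lceil n/2\rceil$ observations is at most $C_T\,\mu^{\otimes\lceil n/2\rceil}$.
\item[\textup{(b)}] For fixed $k$, the density \eqref{eq:marginal} tends uniformly to $1$.
\item[\textup{(c)}] $\Hess F_n(x)-A(x)\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
For all $\xi\ne0$, real $\theta$ and $0<\tau<1$, the set
$$
\bigl\{\|v\|\le D:\ 1-\cos(\langle\xi,v\rangle-\theta)\le\tau^2\min(1,\|\xi\|^2)\bigr\}
$$
has volume at most $C\tau$.
Fix $\tau$ so small that its $q_x$-measure is at most $1/2$ for every $x$.
It follows that
$$
|\widehat q_x(\xi)|\le\exp\bigl(-c\min(1,\|\xi\|^2)\bigr),
$$
which also gives $\Sigma\ge c\Id$.
By Plancherel's theorem, $\int|\widehat q_x|^2\le C$.
In the Fourier inversion formula for $q_x^{*n}$, the region $\|\xi\|>1$ therefore contributes $O(e^{-cn})$.
On $\|\xi\|\le1$, rescale by $\sqrt n$.
The integrand is dominated by $e^{-c\|\xi\|^2}$, and third moments are uniformly bounded.
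Taylor expansion proves (i), and in particular $q_x^{*n}\le Cn^{-d/2}$.

For (ii), put $k=\lfloor n/2\rfloor$ and write $q_x^{*n}(0)=\int q_x^{*k}(s)\,q_x^{*(n-k)}(-s)\dd s$.
For each $s$, one of $\|s-kL\|$ and $\|-s-(n-k)L\|$ is at least $n\|L\|/2$.
On each of these two regions, integrate the corresponding factor using Hoeffding's inequality and bound the other by $Cn^{-d/2}$.

Statements (a) and (b) follow from (i) and \eqref{eq:marginal}, since $n^{d/2}q_x^{*n}(0)$ is bounded below for the stated $x$ and large $n$.
By Lemma~\ref{lem:hessian}(ii) in the appendix, the moments $\int\|\sA(x,y)\|^{3/2}\dd\mu(y)$ are bounded in $x$.
So the weak law of large numbers for $\sA(x,X_i)$ holds uniformly in $x$ under the product measure.
By (a) it holds under $\PP_{n,x}$ for each half of the sample, which proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intensity}}

\begin{proof}
Lemma~\ref{lem:rice} gives the intensity
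$$
\rho_n(x)=n^dq_x^{*n}(0)\,\E_{n,x}\detp\Hess F_n(x).
$$
By (K1) we have $0\le\detp\Hess F_n(x)\le C_0^d$.
Hence $\rho_n$ is bounded and $\K_n$ is almost surely finite.

Put $e_n=n^{-d/2}\rho_n-\detp A\,\gamma_\Sigma(\sqrt nL)$.
By Lemma~\ref{lem:llt}(i), (iii)(c) and bounded convergence, $e_n\to0$ uniformly on $\{\sqrt n\|L\|\le T\}$ for each $T$.
By Lemma~\ref{lem:llt}(i) and (ii), $|e_n|\le Ce^{-2cn\|L\|^2}$ on $\M$ for some $c>0$.
Therefore $\varepsilon_n=e_ne^{cn\|L\|^2}$ tends to zero uniformly.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:count}}

\begin{proof}
On a compact set without critical points, $\rho_n$ is exponentially small.
At a critical point $p$, continuity of $A$ and $\Sigma$ and (K2) give
\begin{equation}\label{eq:scaled}
n^{-d/2}\rho_n\bigl(\Exp_p(z/\sqrt n)\bigr)\longrightarrow\detp A(p)\,\gamma_{\Sigma(p)}\bigl(\Lambda(p)z\bigr).
\end{equation}
If $p$ is nondegenerate, then $\|\grad F\|\ge c\dist(\cdot,p)$ near $p$.
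The left side of \eqref{eq:scaled} is then dominated by $Ce^{-c\|z\|^2}$, and the right side has integral $\Theta(p)$.
This proves (i).
If $\Lambda(p)$ is singular and $A(p)>0$, the right side has infinite integral, and Fatou's lemma gives (ii).
Part (iii) is the integral of \eqref{eq:intensity}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cluster}}
\label{sec:cluster}

In this section $A,J,\Lambda,\nu$ are evaluated at $p$, and $\alpha>0$ is the least eigenvalue of $A$.
A statement holds \emph{locally uniformly} if, for each $T$, it holds uniformly in $x\in B_{T/\sqrt n}(p)$.
Lemma~\ref{lem:llt}(iii) applies to such $x$.

For $x$ near $p$ and $y\notin C_x$, put
$$
R_y(w)=\ell_y(\Exp_xw)-\ell_y(x)+\langle\Log_xy,w\rangle .
$$
For $\|w\|<r_1$ we have $|R_y(w)|\le2D\|w\|$ and $R_y(w)\le C_0\|w\|^2/2$.
Hence $|R_y(w)|\le C_0\|w\|^2-R_y(w)$.
For continuous $0\le\beta\le1$, fact (K2) gives, as $(x,w)\to(p,0)$,
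\begin{align}
\int\beta(y)R_y(w)\dd\mu(y)&=\tfrac12\Hess F_\beta(p)(w,w)+o(\|w\|^2),\label{eq:meanR}\\
\int\beta(y)|R_y(w)|\dd\mu(y)&\le\Bigl(C_0\int\beta\dd\mu+\|\Hess F_\beta(p)\|+o(1)\Bigr)\|w\|^2 .\label{eq:absR}
\end{align}
Define the magnified sample function
$$
f_n(u)=n^2\bigl[F_n(\Exp_x(u/n))-F_n(x)\bigr].
$$
Under $\PP_{n,x}$ the linear terms cancel, so $f_n(u)=\sum_inR_{X_i}(u/n)$.

\subsection{Three auxiliary lemmas}

The first lemma identifies the limit of $f_n$.
The second excludes other Karcher means at distances much larger than $1/n$, and the third excludes them at much smaller distances.

\begin{lemma}\label{lem:poisson}
Locally uniformly, the law of $f_n$ under $\PP_{n,x}$ converges to that of $f_p$, in the topology of uniform convergence on compact sets.
\end{lemma}

\begin{proof}
It suffices to consider a sequence $x=x_n$ with $\sqrt n\dist(x_n,p)$ bounded.
The functions $C_0\|u\|^2/2-f_n(u)$ are nonnegative and convex on $\{\|u\|<nr_1\}$.
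A bound at the vertices of a cube gives a Lipschitz bound on smaller cubes.
So it is enough to prove convergence of finite-dimensional distributions.

Fix finitely many real numbers $\xi_k$ and vectors $u_k$, and put
$$
\zeta_n(y)=\sum_k\xi_k\,nR_y(u_k/n),\qquad
\sigma(a,t)=-\sum_k\xi_k(\langle a,u_k\rangle-t)_+,\qquad
g_n=e^{\mathrm i\zeta_n}-1 .
$$
By \eqref{eq:absR}, $\int|g_n|\dd\mu\le C/n$.

\medskip\noindent\emph{Step 1: removing the conditioning.}
By exchangeability,
$$
\E_{n,x}\,e^{\mathrm i\sum_k\xi_kf_n(u_k)}=\sum_{l=0}^n\binom nl\E_{n,x}\bigl[g_n(X_1)\cdots g_n(X_l)\bigr].
$$
For fixed $l$, Lemma~\ref{lem:llt}(iii)(b) shows that the $l$th term is $(n\int g_n\dd\mu)^l/l!+o(1)$.
For $l\le n/2$, part (a) bounds it by $C^{l+1}/l!$.
Since $|g_n|\le2$, part (a) also bounds the sum over $l>n/2$ by $C4^n(C/n)^{\lfloor n/2\rfloor}$, which tends to zero.
Thus
\begin{equation}\label{eq:decondition}
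\E_{n,x}\,e^{\mathrm i\sum_k\xi_kf_n(u_k)}=\exp\Bigl(n\int g_n\dd\mu\Bigr)+o(1).
\end{equation}

\noindent\emph{Step 2: the contribution of the ridges.}
Let $G(s)=e^{\mathrm is}-1-\mathrm is$, so that $|G(s)|\le\min(2|s|,s^2)$.
We claim that
\begin{equation}\label{eq:ridge}
n\int G(\zeta_n)\dd\mu\longrightarrow\int\!\!\int_0^\infty G(\sigma(a,t))\dd t\dd\nu(a).
\end{equation}
We prove it with a continuous weight $\omega(y)$ inserted on the left and in the definition of $\nu$, and then sum over a partition of unity.

If $\operatorname{supp}\omega$ avoids $C_p$, then $\zeta_n=O(1/n)$ on it, and both sides vanish in the limit.

Next let $\omega$ be supported in a small neighborhood of a point of $H_p$, and use the branches in (K4).
Set $\chi=\varphi_2-\varphi_1$.
By the first variation formula,
$$
a:=-\grad_x\chi=v_2-v_1,\qquad \grad_y\chi=w_2-w_1\ne0 .
$$
Where $\chi(x_n,y)>0$, write the loss as $\varphi_1-(-\chi)_+$.
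Where $\chi(x_n,y)<0$, write it as $\varphi_2-\chi_+$.
Taylor expansion at $x_n$ gives, uniformly on $\operatorname{supp}\omega$,
$$
\zeta_n(y)=\sigma\bigl(\operatorname{sgn}(\chi)\,a,\ n|\chi|\bigr)+O(1/n),
$$
with $\chi$ and $a$ evaluated at $(x_n,y)$.
The main term vanishes outside a strip $|\chi|\le C/n$, whose volume is $O(1/n)$.
The error changes $G(\zeta_n)$ by $O(1/n)$ on this strip and by $O(1/n^2)$ elsewhere.
By the coarea formula,
$$
n\int\omega\,G(\zeta_n)\dd\mu
=\int_{-C}^{C}\int_{\{\chi(x_n,\cdot)=t/n\}}
\frac{\omega\psi\,G\bigl(\sigma(\operatorname{sgn}(t)a,|t|)\bigr)}{\|\grad_y\chi\|}\dd\mathcal H^{d-1}\dd t+o(1).
$$
The level sets converge smoothly to a piece of $H_p$.
By \eqref{eq:nu}, the limit is the weighted right side of \eqref{eq:ridge}.

Finally, take a continuous $0\le\beta\le1$ equal to $1$ near $Q_p$.
The two preceding cases and a finite partition of unity cover the weight $1-\beta$.
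By \eqref{eq:absR},
$$
\limsup_{n\to\infty}n\int\beta|G(\zeta_n)|\dd\mu\le C\Bigl(\int\beta\dd\mu+\|A_\beta(p)\|+\|J_\beta(p)\|\Bigr).
$$
Let $\beta$ decrease to the indicator of the compact set $Q_p$.
The bound tends to zero by dominated convergence, because $\mu(Q_p)=0$ and $Q_p\cap H_p=\varnothing$.
The part of the right side of \eqref{eq:ridge} with weight $\beta$ tends to zero for the same reason.
This proves the claim.

\medskip\noindent\emph{Step 3: identifying the limit.}
By \eqref{eq:meanR} and the symmetry of $\nu$,
$$
n\int\zeta_n\dd\mu\to\frac12\sum_k\xi_k\langle\Lambda u_k,u_k\rangle,\qquad
\int\!\!\int_0^\infty\sigma\dd t\dd\nu=-\frac12\sum_k\xi_k\langle Ju_k,u_k\rangle .
$$
Since $g_n=\mathrm i\zeta_n+G(\zeta_n)$ and $\Lambda+J=A$, we obtain
$$
n\int g_n\dd\mu\longrightarrow\frac{\mathrm i}2\sum_k\xi_k\langle Au_k,u_k\rangle+\int\!\!\int_0^\infty(e^{\mathrm i\sigma}-1)\dd t\dd\nu .
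$$
By Campbell's formula, the exponential of the right side is $\E\,e^{\mathrm i\sum_k\xi_kf_p(u_k)}$.
Together with \eqref{eq:decondition}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:far}
There is $r_0>0$ such that, for each $T$, all $R\ge1$, all large $n$ and all $x\in B_{T/\sqrt n}(p)$,
$$
\PP_{n,x}\bigl(\K_n\cap B_{r_0}(p)\not\subset B_{R/n}(x)\bigr)\le C_T/R .
$$
\end{lemma}

\begin{proof}
There are $\varepsilon_0>0$ and a finite set $S\subset\{\|u\|<3\}$ with the following property.
If $g$ is $C_0$-semiconcave on $\{\|u\|<3\}$ and
\begin{equation}\label{eq:net}
\max_{u\in S}\bigl|g(u)-\tfrac12\langle\Lambda u,u\rangle\bigr|\le\varepsilon_0,
\end{equation}
then $g$ has no local minimizer with $1\le\|u\|\le2$.
Otherwise there would be $C_0$-semiconcave functions $g_j$ converging to $\frac12\langle\Lambda u,u\rangle$ on a dense set, with local minimizers $u_j\to u_*\ne0$ in this annulus.
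The convergence is then uniform on compact subsets \cite[Theorem~10.8]{Rockafellar}.
Semiconcavity gives $g_j(u)\le g_j(u_j)+C_0\|u-u_j\|^2/2$.
In the limit this forces $\Lambda u_*=0$, contradicting nondegeneracy.

Apply this property to
$$
g(u)=\frac1{nr^2}\sum_{i=1}^nR_{X_i}(ru),\qquad r\le2r_0 .
$$
Under $\PP_{n,x}$ we have $g(u)=r^{-2}[F_n(\Exp_x(ru))-F_n(x)]$.
Choose $r_0<r_1/6$ so small that, by \eqref{eq:meanR}, the $\mu$-mean of $r^{-2}R_y(ru)$ is within $\varepsilon_0/2$ of $\frac12\langle\Lambda u,u\rangle$ for $u\in S$ and $x\in B_{r_0}(p)$.
By \eqref{eq:absR} and $|R_y(ru)|\le Cr$, its variance is at most $Cr^{-4}\cdot r\cdot r^2=C/r$.

Apply Chebyshev's inequality to each half of the sample and use Lemma~\ref{lem:llt}(iii)(a).
This shows that \eqref{eq:net} fails with probability at most $C_T/(nr)$.
Now sum over the scales $r=2^jR/n\le2r_0$, $j\ge0$.
The corresponding annuli cover $B_{r_0}(p)\setminus B_{R/n}(x)$.
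\end{proof}

Call a point $x$ \emph{$\eta$-stable} if $B_{\eta/n}(x)$ meets no $C_{X_i}$ and $\Hess F_n\ge\frac\alpha2\Id$ on this ball.
For large $n$, an $\eta$-stable Karcher mean is the only Karcher mean in that ball, by strict convexity along geodesics.

\begin{lemma}\label{lem:near}
For $0<\eta\le1$, locally uniformly,
$$
\PP_{n,x}(x\text{ is not $\eta$-stable})\le C\eta+o(1).
$$
\end{lemma}

\begin{proof}
Put $h_i=1+\|\sA(x,X_i)\|$, and let $C_1$ be the constant of Lemma~\ref{lem:hessian}(i).
By (K3), Lemma~\ref{lem:hessian}(ii) and Lemma~\ref{lem:llt}(iii)(b) with $k=1$, the event
$$
X_i\notin\mathcal A_{\eta/n}(x)\quad\text{and}\quad h_i^2\le\frac{n}{4C_1\eta}\qquad\text{for all }i\le n
$$
has probability at least $1-C\eta-o(1)$.
On this event every $\ell_{X_i}$ is smooth on $B_{\eta/n}(x)$.

Along a unit speed geodesic from $x$ in this ball, $(1+\|\sA(\cdot,X_i)\|)^{-2}$ is Lipschitz with constant $2C_1$, by Lemma~\ref{lem:hessian}(i).
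It starts at $h_i^{-2}\ge4C_1\eta/n$, so $1+\|\sA(\cdot,X_i)\|\le2h_i$ throughout the ball.
Using Lemma~\ref{lem:hessian}(i) again and comparing operators by parallel transport,
$$
\sup_{x'\in B_{\eta/n}(x)}\|\Hess F_n(x')-\Hess F_n(x)\|
\le\frac{8C_1\eta}{n^2}\sum_{i=1}^nh_i^3\,\mathbf 1\Bigl\{h_i^2\le\frac n{4C_1\eta}\Bigr\}.
$$
The tail bound in Lemma~\ref{lem:hessian}(ii) gives $\E_{n,x}[h_1^3;\,h_1\le s]\le Cs$.
So the right side has expectation $O(n^{-1/2})$.
Finally, $\Hess F_n(x)\to A\ge\alpha\Id$ in probability by Lemma~\ref{lem:llt}(iii)(c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cluster}}

\begin{proof}
By Theorem~\ref{thm:intensity}, changing $U_p$ alters $\K_n(p)$ with probability tending to zero.
We may therefore take $U_p=B_{r_0}(p)$, with $r_0$ small and as in Lemma~\ref{lem:far}.
Write $N_n=|\K_n(p)|$.
Define a probability measure on pairs consisting of a point $x$ and a sample by
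\begin{equation}\label{eq:palm}
\E_n^*\Phi=\frac1{\E N_n}\,\E\sum_{x\in\K_n(p)}\Phi(x,X_1,\ldots,X_n).
\end{equation}

\noindent\emph{Step 1: the view from a typical Karcher mean.}
Under $\PP_n^*$, the point $x$ has density $\rho_n/\E N_n$ on $U_p$.
By \eqref{eq:scaled}, $z_n=\sqrt n\Log_px$ converges in law to $Z$.
Given $x$, Lemma~\ref{lem:rice} shows that the sample has density
$$
\detp\Hess F_n(x)\big/\E_{n,x}\detp\Hess F_n(x)
$$
with respect to $\PP_{n,x}$.
Since $A>0$, this density tends to $1$ in $L^1(\PP_{n,x})$, locally uniformly.
Lemma~\ref{lem:poisson} now gives
\begin{equation}\label{eq:joint}
(z_n,f_n)\overset{d}{\longrightarrow}(Z,f_p)\quad\text{under }\PP_n^*,
\end{equation}
with $Z$ and $f_p$ independent.
Lemmas~\ref{lem:far} and~\ref{lem:near} give
\begin{equation}\label{eq:tight}
\begin{aligned}
&\lim_{R\to\infty}\limsup_{n\to\infty}\PP_n^*\bigl(\K_n(p)\not\subset B_{R/n}(x)\bigr)=0,\\
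&\lim_{\eta\to0}\limsup_{n\to\infty}\PP_n^*(x\text{ is not $\eta$-stable})=0 .
\end{aligned}
\end{equation}

\noindent\emph{Step 2: all points of the cluster are stable.}
Let $\mathcal E_\eta$ be the event that some point of $\K_n(p)$ is not $\eta$-stable.
Markov's inequality and \eqref{eq:palm} give
$$
\PP(\mathcal E_\eta)\le\E N_n\cdot\PP_n^*(x\text{ is not $\eta$-stable}).
$$
Fix $\eta',R$, and call $x\in\K_n(p)$ good if it is $\eta'$-stable and $\K_n(p)\subset B_{R/n}(x)$.
Good points are $\eta'/n$-separated and lie in one ball of radius $R/n$.
Their number is therefore at most a constant $M(\eta',R)$.
Hence
$$
\PP_n^*(\mathcal E_\eta)\le\PP_n^*(x\text{ is not good})+M(\eta',R)\,\PP_n^*(x\text{ is not $\eta$-stable}).
$$
Let first $n\to\infty$, then $\eta\to0$, and finally $\eta'\to0$ and $R\to\infty$.
By \eqref{eq:tight},
\begin{equation}\label{eq:allstable}
\lim_{\eta\to0}\limsup_{n\to\infty}\PP_n^*(\mathcal E_\eta)=0 .
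\end{equation}

\noindent\emph{Step 3: convergence of the cluster.}
Put $K_n=n\Log_x\K_n(p)$.
By \eqref{eq:tight} and \eqref{eq:allstable}, the radius of $K_n$ and the reciprocal of a common stability parameter of its points are tight under $\PP_n^*$.
Adjoin these two variables to \eqref{eq:joint} and apply Skorokhod's representation along a subsequence of any given subsequence.
We may then assume that, almost surely, $z_n\to Z$ and $f_n\to f_p$ uniformly on compact sets, that $K_n$ stays in a ball of finite radius, and that all points of the cluster are $\eta$-stable for some $\eta>0$ independent of large $n$.

In the coordinates $u$, the Christoffel symbols of the unscaled normal chart are $O(1/n)$ on bounded sets.
So for large $n$ we have $D^2f_n\ge\frac\alpha3\Id$ on the ball of radius $\eta/2$ around each point of $K_n$.
It follows that the points of $K_n$ are $\eta/2$-separated and that each of their limit points is a local minimizer of $f_p$.
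Conversely, each point of $K_p$ is a strict local minimizer of $f_p$, and hence a limit of points of $K_n$.
Thus $K_p$ is finite, $|K_n|=|K_p|$ for large $n$, and $K_n\to K_p$.
We conclude that
$$
(z_n,K_n)\overset{d}{\longrightarrow}(Z,K_p)\quad\text{under }\PP_n^* .
$$

\noindent\emph{Step 4: return to the original law.}
Let $\phi$ be bounded and continuous.
Since $N_n=|K_n|$ and $\E N_n\to\Theta(p)$, definition \eqref{eq:palm} gives
$$
\begin{aligned}
\E\Bigl[\phi\bigl(\sqrt n\Log_p\widehat x_n,\,n\Log_{\widehat x_n}\K_n(p)\bigr);\,N_n\ge1\Bigr]
&=\E N_n\cdot\E_n^*\frac{\phi(z_n,K_n)}{|K_n|}\\
&\longrightarrow\Theta(p)\,\E\frac{\phi(Z,K_p)}{|K_p|}.
\end{aligned}
$$
This proves (ii).
Functions $\phi$ of the cardinality alone give convergence in law of $N_n$ and formula \eqref{eq:law}.
Multiplying \eqref{eq:law} by $k$ and summing gives $\E N_p=\Theta(p)$, and $\PP(N_p\ge1)=\Theta(p)\,\E|K_p|^{-1}>0$.

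If $p$ is a local minimizer, it is a strict one.
The functions $F_n$ are uniformly Lipschitz and converge pointwise almost surely, so $F_n\to F$ uniformly.
Hence $N_n\ge1$ eventually, which completes (i).
Part (iii) follows from (ii), since two points of $\K_n(p)$ differ by $O_p(1/n)=o_p(n^{-1/2})$.
\end{proof}

\appendix
\section{Estimates for the pointwise Hessian}

For $y\notin C_x$, put $h(x,y)=1+\|\sA(x,y)\|$.

\begin{lemma}\label{lem:hessian}
There are constants $C_1,C_2$, depending only on $\M$, with the following properties.

\textup{(i)} The covariant derivative in $x$ satisfies $\|\nabla\sA(x,y)\|\le C_1h(x,y)^3$.

\textup{(ii)} For all $x$ and $s\ge1$, we have $\mu\{y:h(x,y)>s\}\le C_2\|\psi\|_\infty\,s^{-2}$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the horizontal and vertical derivatives of $\Exp:\T\M\to\M$ at $(x,v)$, transported back to $\T_x\M$ along the geodesic.
They are smooth on the compact set $\{\|v\|\le D\}$.
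For $v=\Log_xy$, differentiating $\Exp_x(\Log_xy)=y$ gives
$$
\sA=V^{-1}U,\qquad j_x(v)=\det V,
$$
as in \cite[Lemma~6]{QYY}.

The map $\Exp$ is a submersion, being the time-one geodesic flow followed by the projection.
So there are uniformly bounded operators $P,P'$ with $UP+VP'=\Id$.
Then $V^{-1}=\sA P+P'$, and
\begin{equation}\label{eq:compare}
C^{-1}h(x,y)\le1+\|V^{-1}\|\le Ch(x,y).
\end{equation}

When $x$ moves at unit speed with $y$ fixed, the covariant derivative of $v=\Log_xy$ has norm at most $\|\sA\|$.
The derivatives of $U$ and $V$ along this motion are therefore $O(h)$.
Now $\nabla\sA=V^{-1}(\nabla U-(\nabla V)\sA)$, and \eqref{eq:compare} gives (i).

For (ii), the adjugate $(\det V)V^{-1}$ is bounded, so
\begin{equation}\label{eq:jh}
j_x(v)\,h(x,y)\le C .
\end{equation}
Up to sign and parallel transport, $V^{-1}$ is the mixed second derivative of $\frac12\dist^2$.
Its norm is thus symmetric in $x$ and $y$, and \eqref{eq:compare} gives $h(x,y)\le Ch(y,x)$.

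Write $y=\Exp_x(t\theta)$, where $\theta$ is a unit vector with cut time $b(\theta)$ and $0<t<b(\theta)$.
Put $y'=\Exp_x(b(\theta)\theta)$.
The triangle inequality gives $\dist(x,\cdot)\ge b(\theta)-\dist(\cdot,y')$, with equality at $y$.
Both functions are smooth at $y$.
By (K1), the Hessian of $\dist(\cdot,y')$ at $y$ is at most $C_0/(b(\theta)-t)$.
Hence
$$
-\frac{DC_0}{b(\theta)-t}\Id\le\sA(y,x)\le C_0\Id ,
$$
and so $h(x,y)\le C/(b(\theta)-t)$.

The set of $v\in I_x$ with $h(x,\Exp_xv)>s$ therefore meets each ray within an interval of length $C/s$, and has Lebesgue measure at most $C/s$.
On this set $j_x\le C/s$ by \eqref{eq:jh}.
Integrating $q_x\le\|\psi\|_\infty j_x$ over it proves (ii).
\end{proof}

\end{document}
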